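\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=28mm,right=28mm,top=28mm,bottom=24mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Proposition}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\E}{\mathbb E}
\newcommand{\Bin}{\operatorname{Bin}}

\title{The maximum number of cliques in hypergraphs\\ with bounded matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many cliques of order $t$ can a $k$-uniform hypergraph on $n$ vertices contain if it has no $s+1$ pairwise disjoint edges? Liu and Wang answered this question for large $n$. We answer it for all $n$ and all $t>k$, provided that $s\ge s_0(k)$, and find all extremal hypergraphs. For each $k$, this leaves only finitely many nontrivial cases. The main tool is a sharp tail bound for the sum of the $k$ smallest of $t$ independent nonnegative random variables.
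\end{abstract}

\section{Introduction}
Let $k\ge2$. We write $[n]=\{1,\ldots,n\}$, and $\binom Xk$ for the collection of $k$-element subsets of $X$. The \emph{matching number} $\nu(\ff)$ of $\ff\subset\binom{[n]}k$ is the largest number of pairwise disjoint members of $\ff$. A \emph{$t$-clique} of $\ff$ is a $t$-element set $T$ with $\binom Tk\subset\ff$, and $K_t(\ff)$ denotes the number of $t$-cliques.

\begin{problem}\label{prob}
Determine the maximum of $K_t(\ff)$ over all $\ff\subset\binom{[n]}k$ with $\nu(\ff)\le s$.
\end{problem}

The problem is trivial unless $k\le t<k(s+1)\le n$. There are $k$ natural constructions. For $i\in[k]$ put $N_i=i(s+1)-1$ and
\begin{equation}
\aaa_i=\Big\{A\in\textstyle\binom{[n]}k:\ |A\cap[N_i]|\ge i\Big\}.
\end{equation}
Then $\nu(\aaa_i)\le s$. The $t$-cliques of $\aaa_i$ are the $t$-sets with at most $k-i$ elements outside $[N_i]$, so
\begin{equation}\label{eqkappa}
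K_t(\aaa_i)=\sum_{l=0}^{k-i}\binom{N_i}{t-l}\binom{n-N_i}{l}.
\end{equation}

Problem~\ref{prob} contains two classical questions. For $t=k$, the Erd\H os Matching Conjecture \cite{E} predicts that $\aaa_1$ or $\aaa_k$ is optimal. This was recently proved for $s\ge s_0(k)$ by Chi, Sun and Wang \cite{CSW}, and for $n\ge n_0$ by Iarovikova et al.\ \cite{I}. For $s=1$, the problem asks for the largest family of $t$-sets in which any two share at least $2(t-k)+1$ elements. It is then solved by the theorem of Ahlswede and Khachatrian \cite{AK}.

We are concerned with the case $t>k$. Wang \cite{W} solved it for graphs. For general $k$, Liu and Wang proved the following.

\begin{theorem}[Liu and Wang \cite{LW}]\label{thLW}
Let $k\le t<k(s+1)$ and $i=\lfloor (t-k)/s\rfloor+1$. If $n$ is sufficiently large in terms of $k,s,t$, then every $\ff\subset\binom{[n]}k$ with $\nu(\ff)\le s$ satisfies $K_t(\ff)\le K_t(\aaa_i)$.
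\end{theorem}

Our main result has no restriction on $n$ or on $t>k$. In particular, the forbidden matching may be perfect or almost perfect.

\begin{theorem}\label{thmain}
For every $k\ge2$ there is $s_0(k)$ with the following property. Let $s\ge s_0(k)$ and $k<t<k(s+1)\le n$. If $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$, then
\begin{equation}
K_t(\ff)\le\max_{i\in[k]}K_t(\aaa_i).
\end{equation}
Equality is possible only if $\ff$ is isomorphic to one of $\aaa_1,\ldots,\aaa_k$.
\end{theorem}

For fixed $k$, Theorems~\ref{thLW} and~\ref{thmain} together settle all but finitely many nontrivial triples $(n,s,t)$ with $t>k$. We do not treat the remaining triples, and the proof gives no explicit value of $s_0(k)$.

Unlike in the case $t=k$, all $k$ constructions are needed. Put $d=t-k$ and let $s$ be large in terms of $d$. Up to factors depending only on $k$, the numbers \eqref{eqkappa} are then proportional to $i^d(s/dn)^i$. So if $d$ is large in terms of $k$ and $n\approx se^{d/j}/d$, the only optimal construction is $\aaa_j$.

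The main ingredient of the proof is the following inequality.

\begin{theorem}\label{thtail}
Let $t>k\ge2$ and $0<\sigma<1/k$. Let $X_1,\ldots,X_t$ be independent nonnegative random variables with $\E X_j\le\sigma$, and let $Y$ be the sum of the $k$ smallest of them. Then
\begin{equation}\label{eqtail}
\Pr(Y\ge1)\le\max_{i\in[k]}\alpha_i,\qquad\text{where}\quad \alpha_i=\Pr\big(\Bin(t,i\sigma)\ge t-k+i\big).
\end{equation}
If equality holds and the $X_j$ have a common distribution on $[0,1]$, then for some $i\in[k]$ this distribution has mass $i\sigma$ at $1/i$ and mass $1-i\sigma$ at $0$.
\end{theorem}

For $t=k$ and identically distributed variables, the analogous bound is the main probabilistic result of \cite{CSW}. In that case it is false without the assumption of a common distribution; see \cite{Ling} for the correct bound. Discarding the largest variable removes this obstacle.

Several ideas in the proof come from earlier work. Alon et al.\ \cite{AFHRS} related matchings to tail bounds through fractional covers. Cao, Liu and Zhang \cite{CLZ} combined this with a compactness argument to get exact results. Fu et al.\ \cite{Fu} obtained a sharp tail bound by maximizing a distribution-free $p$-value, whose validity is due to Vlassis and Thomas \cite{VT}. We follow that plan with another statistic, and prove its validity by a leave-one-out certificate, a method due to Zhu and Duchi \cite{ZD}. We claim no priority for the statistic itself. Our last step weighs surplus sets against the sets that they force to be missing, as Frankl \cite{F17} and Kolupaev and Kupavskii \cite{KK} do for almost perfect matchings.

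\section{Definitions and set-up}
Throughout, $d=t-k\ge1$ and $S=s+1$. We put $\kappa_i=K_t(\aaa_i)$ and $\kappa=\max_i\kappa_i$. Note that $\kappa\ge\kappa_k>0$. The elements of a $k$-set $F$ are denoted by $f_1<\cdots<f_k$.

\subsection{Shifting and shadows}
For $\kk\subset\binom{[n]}t$, let $\partial\kk$ be the family of $k$-sets contained in members of $\kk$. We call $\kk$ \emph{admissible} if $\nu(\partial\kk)\le s$. Problem~\ref{prob} asks for the largest size of an admissible family. Let $\kk_i$ be the family of $t$-cliques of $\aaa_i$.

For $a<b$, the $(a\leftarrow b)$-shift of a family replaces $b$ by $a$ in each member that contains $b$ but not $a$, unless the resulting set is already present. A family is \emph{shifted} if no shift changes it. We use the following standard facts \cite{Fsh}.
\begin{itemize}
\item Shifts preserve size and do not increase the matching number. Repeated shifts lead to a shifted family.
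\item The shadow of the shift of $\kk$ is contained in the shift of $\partial\kk$. Hence shifts preserve admissibility, and the shadow of a shifted family is shifted.
\item If $\ff$ is shifted, $F\in\ff$ and $g_j\le f_j$ for all $j$, then $G\in\ff$.
\end{itemize}

In the rest of this section, $\ff\subset\binom{[n]}k$ is shifted and $\nu(\ff)\le s$. A sequence of positive reals $b_1\le\cdots\le b_k$ is \emph{supported} if some $F\in\ff$ has $f_j\ge b_j$ for all $j$. The next statement is a form of a well-known observation of Frankl \cite{Fsh}.

\begin{claim}\label{clprefix}
Given $S$ supported sequences, not necessarily distinct, there is $\ell>0$ such that more than $\ell$ of their $kS$ entries are at most $\ell$.
\end{claim}
\begin{proof}
Otherwise, when all entries are listed in nondecreasing order, the $r$-th one is at least $r$. Replace each entry by its position in the list. The sequences become $S$ pairwise disjoint $k$-sets, which lie in $\ff$ by shiftedness.
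\end{proof}

In particular, $(S,2S,\ldots,kS)$ is not supported, that is,
\begin{equation}\label{equnion}
\ff\subset\aaa_1\cup\cdots\cup\aaa_k.
\end{equation}

The following is a simple version of \cite[Lemma~3.2]{CLZ} and \cite[Lemma~7]{I}.

\begin{claim}\label{clcover}
There is a nonincreasing function $w:[n]\to[0,1]$ with $\sum_{v\in F}w(v)\ge1$ for all $F\in\ff$ and $\sum_vw(v)\le S+\lceil k\sqrt{S\ln n}\,\rceil$.
\end{claim}
\begin{proof}
Put $L=\lceil k\sqrt{S\ln n}\,\rceil$. Let $\ff'$ consist of the translates $F-L$, where $F\in\ff$ and $f_1>L$. Suppose that $\ff'$ has a fractional matching of size $S$. Sample $F'_1,\ldots,F'_S$ independently, with probabilities proportional to this fractional matching. For $\ell\in[n]$, the sum $\sum_j|F'_j\cap[\ell]|$ has mean at most $\ell$. By Hoeffding's inequality, it exceeds $\ell+L$ with probability at most $n^{-2}$. Hence in some outcome it is at most $\ell+L$ for every $\ell$. The sets $F'_j+L$ then contradict Proposition~\ref{clprefix}.

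By linear programming duality, $\ff'$ has a fractional cover $w'$ with values in $[0,1]$ and total weight less than $S$. Put $w(v)=1$ for $v\le L$ and $w(v)=w'(v-L)$ for $v>L$. This is a fractional cover of $\ff$. If $w(v)<w(v+1)$, then by shiftedness it remains a cover after these two values are swapped. So we may sort the values.
\end{proof}

\subsection{Tails and weight}
The \emph{tail} of a $t$-set is the set of its $k$ largest elements. The \emph{weight} $W(\mathcal G)$ of $\mathcal G\subset\binom{[n]}k$ is the number of $t$-subsets of $[n]$ whose tail is in $\mathcal G$. The weight is additive, and $W(\mathcal G)=K_t(\mathcal G)$ if $\mathcal G$ is shifted. Thus
\begin{equation}\label{eqbalance}
K_t(\ff)-\kappa_i=W(\ff\setminus\aaa_i)-W(\aaa_i\setminus\ff).
\end{equation}

From now on, the constants in $O(\cdot)$ depend only on $k$. The last term of \eqref{eqkappa} is
\[
M_i=\binom{N_i}{d+i}\binom{n-N_i}{k-i}.
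\]
It counts the $t$-sets with exactly $d+i$ elements in $[N_i]$, which we call \emph{$i$-regular}. If the term of \eqref{eqkappa} with index $l<k-i$ is nonzero, then the ratio of the next term to it is
\[
\frac{t-l}{N_i-t+l+1}\cdot\frac{n-N_i-l}{l+1}\ge\frac{n-N_i-l}{kN_i}\ge\frac1{k^2}.
\]
Consequently,
\begin{equation}\label{eqM}
M_i\le\kappa_i=O(M_i),\qquad\text{and}\qquad \kappa_i=(1+o(1))M_i\ \text{ if }n/S\to\infty.
\end{equation}

\section{Proof of Theorem~\ref{thtail}}
Replacing $X_j$ by $\min\{X_j,1\}$ does not change the event $Y\ge1$, so we assume that $X_j\le1$. We work with the variables $a_j=X_j/\sigma-1$, which satisfy $a_j\ge-1$ and $\E a_j\le0$. The event $Y\ge1$ says that $a=(a_1,\ldots,a_t)$ lies in the closed set
\[
R=\big\{a\in[-1,\infty)^t:\ \text{the $k$ smallest coordinates have sum at least }z\big\},
\]
where $z=1/\sigma-k>0$.

\subsection{A statistic}
For a vector $y$ with coordinates in $[-1,\infty)$, put $\Pi_y(u)=\prod_j(1+uy_j)$. If $\beta>0$ and $\beta\ge\max y$, then $\Pi_y$ is positive on $(-1/\beta,1)$, and we define
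\[
I^+(y)=\int_0^1\Pi_y(u)\,du,\qquad I^-_\beta(y)=\int_{-1/\beta}^0\Pi_y(u)\,du.
\]
Write $a_{-j}$ for the vector $a$ with its $j$-th coordinate deleted. If $\beta=a_j=\max a>0$, put
\begin{equation}
\psi(a)=\frac{I^-_\beta(a_{-j})}{I^-_\beta(a_{-j})+I^+(a_{-j})}\in(0,1).
\end{equation}
The function $\psi$ is symmetric and continuous. It is also strictly decreasing in each coordinate. Indeed, raising the largest coordinate shortens the interval $(-1/\beta,0)$, and raising another one to a value at most $\beta$ multiplies the integrand by a strictly increasing function of $u$.

For $\alpha\in(0,1)$, let $\mu=\mu_{\alpha,\beta}$ be the signed measure with density $\alpha$ on $(0,1)$ and density $\alpha-1$ on $(-1/\beta,0)$. We will repeatedly use that $u\,d\mu(u)$ is a positive measure. If $a_j=\beta=\max a$, then $\int\Pi_{a_{-j}}\,d\mu$ has the same sign as $\alpha-\psi(a)$.

For $y\in[-1,\infty)^{t-1}$, define
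\[
\lambda(y)=\min\big\{\alpha I^+(y),\ (1-\alpha)I^-_{\max y}(y)\big\},
\]
where the second term is read as $+\infty$ if $\max y\le0$. If $\max y>0$, then $I^-_{\max y}(y)\ge1/(t\max y)$. Hence $\lambda$ is positive and continuous. Finally, put
\[
G_\alpha(a)=\alpha+\sum_{j=1}^ta_j\lambda(a_{-j}).
\]
For our random vector $a$, independence gives
\begin{equation}\label{eqEG}
\E G_\alpha(a)\le\alpha.
\end{equation}

\begin{claim}\label{clcert}
We have $G_\alpha\ge0$ on $[-1,\infty)^t$. If $\max a>0$ and $\psi(a)\le\alpha$, then $G_\alpha(a)\ge1$.
\end{claim}
\begin{proof}
Since $\sum_ja_j\Pi_{a_{-j}}=\Pi_a'$, we have $\sum_ja_jI^+(a_{-j})=\Pi_a(1)-1$. If $\max a\le0$, this gives $G_\alpha(a)=\alpha\Pi_a(1)\ge0$.

Now let $a_1=\beta=\max a>0$. Then $\Pi_a(-1/\beta)=0$, so $\sum_ja_jI^-_\beta(a_{-j})=1$. For $x\in\{0,a_1,\ldots,a_t\}$, put
\[
\Delta(x)=\int\frac{\Pi_a(u)}{1+ux}\,d\mu(u).
\]
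Thus $\Delta(a_j)=\alpha I^+(a_{-j})-(1-\alpha)I^-_\beta(a_{-j})$, and
\begin{equation}\label{eqsum}
\sum_ja_j\Delta(a_j)=\alpha\Pi_a(1)-1.
\end{equation}
The function $\Delta$ is strictly decreasing, because for $x<x'$
\[
\Delta(x)-\Delta(x')=(x'-x)\int\frac{\Pi_a(u)}{(1+ux)(1+ux')}\,u\,d\mu(u)>0.
\]
Next, we have
\begin{equation}\label{eqlambda}
\lambda(a_{-j})\ge\min\big\{\alpha I^+(a_{-j}),\ (1-\alpha)I^-_\beta(a_{-j})\big\}=\alpha I^+(a_{-j})-\max\{\Delta(a_j),0\}.
\end{equation}
For $j\ne1$ this is an equality, since $\max a_{-j}=\beta$. Put $J=\{j:\Delta(a_j)\ge0\}$. Multiply \eqref{eqlambda} by $a_j$ and sum over $j$. Since $a_1>0$, using \eqref{eqsum} we get
\begin{equation}\label{eqG}
G_\alpha(a)\ \ge\ \alpha\Pi_a(1)-\sum_{j\in J}a_j\Delta(a_j)\ =\ 1-\sum_{j\notin J}a_j|\Delta(a_j)|.
\end{equation}

If $\psi(a)\le\alpha$, then $\Delta(\beta)\ge0$. Hence $J=[t]$ and $G_\alpha(a)\ge1$. It remains to show that \eqref{eqG} is always nonnegative.

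Suppose first that $\sum_{j\in J}a_j\le0$. If $\Delta(0)<0$, then $a_j<0$ for all $j\in J$. If $\Delta(0)\ge0$, we use the inequality $a_j\Delta(a_j)\le a_j\Delta(0)$. In both cases $\sum_{j\in J}a_j\Delta(a_j)\le0$, so the middle expression in \eqref{eqG} is nonnegative.

Suppose now that $\sum_{j\in J}a_j>0$. Then $a_j>0$ for some $j\in J$, and hence for every $j\notin J$. Write $\Pi_a=PQ$, where $P$ is the product of the factors with $j\in J$. On $[-1/\beta,0]$ we have $0\le P(u)\le\exp(u\sum_{j\in J}a_j)\le1$, as well as $Q\ge0$ and $Q'\ge0$. Therefore
\[
\sum_{j\notin J}a_j|\Delta(a_j)|\le\sum_{j\notin J}a_jI^-_\beta(a_{-j})=\int_{-1/\beta}^0PQ'\,du\le Q(0)=1.\qedhere
\]
\end{proof}

\subsection{Maximizing the statistic}
For $i\in[k]$, put $\beta_i=1/(i\sigma)-1$. Let $v_i\in R$ be the vector with $d+i$ coordinates equal to $\beta_i$ and $k-i$ coordinates equal to $-1$.

We will use the substitution $q=p(1+u\beta)$, where $p=1/(1+\beta)$. It maps $[-1/\beta,1]$ onto $[0,1]$, sends $0$ to $p$, and gives
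\[
1+u\beta=\frac qp,\qquad 1-u=\frac{1-q}{1-p}.
\]
Recall that the distribution function of the density proportional to $q^{j-1}(1-q)^{t-j}$ is $H_j(p)=\Pr(\Bin(t,p)\ge j)$. It follows that $\psi(v_i)=H_{d+i}(i\sigma)=\alpha_i$.

\begin{claim}\label{clmax}
The function $\psi$ attains its maximum on $R$, and every maximum point is, up to the order of coordinates, one of $v_1,\ldots,v_k$.
\end{claim}
\begin{proof}
Take a point of $R$ with $a_1\ge\cdots\ge a_t$. Lower $a_1,\ldots,a_d$ to $a_{d+1}$, and then scale all the numbers $1+a_j$ down until $a_{d+1}+\cdots+a_t=z$. The resulting points form a compact subset of $R$. By strict monotonicity, the maximum of $\psi$ on $R$ is attained, and only at such points.

Let $a$ be a maximum point. Its largest coordinate $\beta$ has multiplicity $d+h$ with $h\ge1$. Call a coordinate \emph{free} if it lies in $(-1,\beta)$. If there are no free coordinates, then $a=v_h$. So suppose that there is one. Small changes of $\beta$ and of the free coordinates keep the point in $R$, provided that $h\beta$ plus the sum of the free coordinates stays constant.

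\emph{There is only one free coordinate.} Fix $\alpha=\psi(a)$ and consider $\Phi=\int\Pi_{a_{-1}}\,d\mu_{\alpha,\beta}$. It vanishes at $a$ and is nonnegative after every change described above. For $x\in(-1,\beta]$, put
\[
g(x)=\int\frac{\Pi_{a_{-1}}(u)}{1+ux}\,u\,d\mu(u).
\]
The polynomial $\Pi_{a_{-1}}$ contains the factor $1+u\beta$ exactly $d+h-1\ge1$ times. Hence $g$ is finite, positive and strictly convex. The derivative of $\Phi$ in a free coordinate $b$ is $g(b)$. Its derivative in $\beta$ is $(d+h-1)g(\beta)$, since the integrand vanishes at $-1/\beta$. As $\Phi$ is at a minimum,
\[
h\,g(b)=(d+h-1)\,g(\beta)
\]
for every free coordinate $b$. Since $d\ge1$, we get $g(b)\ge g(\beta)$, and strict convexity gives $g'(b)<0$. Thus all free coordinates have the same value of $g$ and lie in the interval on which $g$ is strictly decreasing. So they are all equal, say to $b$. If there are two of them, replace them by $b+\varepsilon$ and $b-\varepsilon$. Then $\Phi$ becomes
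\[
-\varepsilon^2\int\frac{u^2\,\Pi_{a_{-1}}(u)}{(1+ub)^2}\,d\mu(u)=\varepsilon^2g'(b)<0,
\]
a contradiction.

\emph{One free coordinate is impossible.} Let $b$ be the free coordinate, and put $j=d+h$ and $\xi=(1+b)/(1+\beta)\in(0,1)$. The constraint says that $p=1/(1+\beta)=\sigma(h+\xi)$. We regard $\psi$ as a function of $\xi$ along this curve. In the variable $q$, the polynomial $\Pi_{a_{-1}}$ is proportional to
\[
q^{j-1}(1-q)^{t-j-1}\Big((1-\xi)\frac{1-q}{1-p}+\xi\,\frac qp\Big).
\]
Therefore
\[
\psi=\frac{UH_j(p)+VH_{j+1}(p)}{U+V},\qquad U=(1-\xi)p(t-j),\quad V=\xi(1-p)j.
\]
Put $\pi=H_j(p)-H_{j+1}(p)>0$. Then $H_j'=j\pi/p$ and $H_{j+1}'=(t-j)\pi/(1-p)$, so $UH_j'+VH_{j+1}'=j(t-j)\pi$. Moreover, $dp/d\xi=\sigma$ and
\[
V\frac{dU}{d\xi}-U\frac{dV}{d\xi}=j(t-j)\big(\sigma\xi(1-\xi)-p(1-p)\big).
\]
Hence
\[
\frac{d\psi}{d\xi}=\frac{j(t-j)\pi}{(U+V)^2}\,f(\xi),\qquad f(\xi)=\sigma(U+V)+\sigma\xi(1-\xi)-p(1-p).
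\]
The polynomial $f$ has degree at most two. Using $t-j=k-h$, we find
\[
f(0)=\sigma h(\sigma k-1)<0,\qquad f(1)=\big(1-\sigma(h+1)\big)\,\sigma(d-1)\ge0.
\]
At a local maximum $\xi\in(0,1)$ of $\psi$, the sign of $f$ changes from positive to negative. So $f$ has a zero in $(0,\xi)$, a zero at $\xi$, and a zero in $(\xi,1]$. This is impossible.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thtail}}
Let $\alpha=\max_i\alpha_i\in(0,1)$. By Propositions~\ref{clcert} and~\ref{clmax}, we have $G_\alpha\ge\mathbf 1_R$ everywhere. So \eqref{eqtail} follows from \eqref{eqEG}.

Suppose that equality holds and that the $a_j$ have a common distribution, with compact support $\Sigma$. Then $G_\alpha=\mathbf 1_R$ almost surely. Let $\alpha'$ be the maximum of $\psi$ on $R\cap\Sigma^t$. Proposition~\ref{clcert} and \eqref{eqEG}, applied with $\alpha'$, give $\alpha=\Pr(a\in R)\le\alpha'$. By Proposition~\ref{clmax}, there is $i$ with $\alpha_i=\alpha$ and $v_i\in\Sigma^t$.

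Assume that $\Sigma$ contains a point $b\notin\{-1,\beta_i\}$. Let $y$ be obtained from $v_i$ by deleting one coordinate $\beta_i$, and put $a=(b,y)\in\Sigma^t$. Note that $\max y=\beta_i$ and
\[
\lambda(y)=\alpha I^+(y)=(1-\alpha)I^-_{\beta_i}(y).
\]

If $b>\beta_i$, then $\psi(a)\le\alpha$ and $I^-_b(y)<I^-_{\beta_i}(y)$. So \eqref{eqlambda} is strict for $j=1$, and hence $G_\alpha(a)>1$.

If $b<\beta_i$, then $a\notin R$ and $\Delta(b)=0$. Thus $\Delta(\beta_i)<0$, and $\Delta(-1)>0$ if $-1$ is a coordinate of $a$. By \eqref{eqG},
\[
G_\alpha(a)\ge\alpha\Pi_a(1)+\sum_{j:\,a_j=-1}\Delta(a_j)>0,
\]
because either the sum is nonempty or $\Pi_a(1)>0$.

In both cases $G_\alpha>\mathbf 1_R$ in a neighbourhood of $a$, since $G_\alpha$ is continuous and $R$ is closed. This neighbourhood has positive probability, a contradiction. Hence $X_j\in\{0,1/i\}$ almost surely. Now $\Pr(Y\ge1)=H_{d+i}(p)$ with $p=\Pr(X_j=1/i)\le i\sigma$, and equality forces $p=i\sigma$.\qed

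\section{Proof of Theorem~\ref{thmain}}
The main task is to prove the following statement.

\begin{claim}\label{clshifted}
If $s\ge s_0(k)$, then every shifted admissible family of maximum size is one of $\kk_1,\ldots,\kk_k$.
\end{claim}

Fix $k$ and suppose that there is a sequence of counterexamples $\kk$ with $s\to\infty$. The parameters $n$ and $t$ may vary arbitrarily, and $o(\cdot)$ refers to this sequence. Put $\ff=\partial\kk$. Then $\ff$ is shifted and $\nu(\ff)\le s$. By maximality, $\kk$ consists of all $t$-cliques of $\ff$, and
\begin{equation}\label{eqlarge}
W(\ff)=|\kk|\ge\kappa.
\end{equation}

\subsection{Approximate structure}
\begin{claim}\label{clapprox}
After passing to a subsequence, there are fixed $i\in[k]$ and $c\in(0,1]$ such that $W(\ff\setminus\aaa_i)=o(\kappa)$, and either $i=k$ or $n\ge(k+c)S$.
\end{claim}
\begin{proof}
We may assume that $S/n\to\sigma\in[0,1/k]$, and that $d$ is either constant or tends to infinity. The last assertion of the proposition is automatic if $\sigma<1/k$.

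\emph{Case 1: $d$ is constant and $\sigma>0$.} If $\sigma=1/k$, then $\kappa_k=(1-o(1))\binom nt$, and we take $i=k$. Let $\sigma<1/k$. Then $\kappa_j/\binom nt\to\alpha_j$ for all $j$.

Take $w$ from Proposition~\ref{clcover}. We may assume that the distribution of $w(v)$, for uniform $v\in[n]$, converges weakly. The limit is a distribution on $[0,1]$ with mean at most $\sigma$. In every clique of $\ff$, the $k$ smallest values of $w$ have sum at least $1$. This is a closed condition, and sampling $t$ vertices with or without replacement differs by $o(1)$ in total variation. So \eqref{eqlarge} shows that the limit distribution gives equality in \eqref{eqtail}. By Theorem~\ref{thtail}, for some $i$ it has mass $i\sigma$ at $1/i$ and the remaining mass at $0$.

Put $\varepsilon=1/(2k^2)$. Since $w$ is nonincreasing and $N_i/n\to i\sigma$, all but $o(n)$ vertices satisfy $w(v)\le1/i+\varepsilon$ if $v\le N_i$, and $w(v)\le\varepsilon$ if $v>N_i$. As $(i-1)/i+k\varepsilon<1$, every member of $\ff\setminus\aaa_i$ contains one of the exceptional vertices. Hence $W(\ff\setminus\aaa_i)=o(n^t)=o(\kappa)$.

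\emph{Case 2: $d$ is constant and $\sigma=0$.} By \eqref{eqM}, $\kappa_j$ has order $S^{d+j}n^{k-j}$. Thus $\kappa_j=o(\kappa_1)$ for $j>1$, and by \eqref{equnion} we can take $i=1$.

\emph{Case 3: $d\to\infty$ and $\sigma>0$.} Let $j<k$ and $\kappa_j>0$, so that $d+j\le N_j$. Then
\[
\binom{N_j}{d+j}\le\Big(1-\frac1k\Big)^d\binom{N_k}{d+j}\le\Big(1-\frac1k\Big)^d\Big(\frac t{S-k}\Big)^{k-j}\binom{N_k}t,
\]
where we used $N_j/N_k\le1-1/k$ and $N_k-d-j\ge S$. By \eqref{eqM},
\[
\kappa_j/\kappa_k=O\big((1-1/k)^d\,(tn/S)^k\big)=o(1).
\]
By \eqref{equnion}, we can take $i=k$.

\emph{Case 4: $d\to\infty$ and $\sigma=0$.} We may assume that each ratio $W(\ff\cap\aaa_j)/\kappa$ converges. By \eqref{equnion} and \eqref{eqlarge}, some limit is positive. It suffices to show that only one is.

Suppose that the limit for $j$ is positive. By \eqref{eqM}, almost all members of $\kk_j$ are $j$-regular. For a random $j$-regular set, the number of elements in the interval $((j-\frac14)S,N_j]$ is hypergeometric with mean tending to infinity. So it is at least $j$ with probability $1-o(1)$. Also, with probability $1-o(1)$, all $k-j$ elements outside $[N_j]$ exceed $kS$. Some set with both properties has its tail in $\ff$. Hence the sequence $b^{(j)}$ with $j$ entries $(j-\frac14)S$ and $k-j$ entries $kS$ is supported.

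Suppose that this holds for two indices $j<i$. Take $x=\lfloor S/2\rfloor$ copies of $b^{(j)}$ and $S-x$ copies of $b^{(i)}$. We have
\[
jx\le(j-\tfrac14)S\qquad\text{and}\qquad jx+i(S-x)\le iS-x\le(i-\tfrac14)S,
\]
and there are $kS$ entries in total. This contradicts Proposition~\ref{clprefix}.
\end{proof}

Fix $i$ and $c$ as in Proposition~\ref{clapprox}, and write $N=N_i$, $M=M_i$ and $m=n-N$. If $i<k$, then $m\ge(k-i+c)S$. From \eqref{eqbalance}, \eqref{eqM} and \eqref{eqlarge} we get
\begin{equation}\label{eqclose}
\kappa=O(M),\qquad W(\aaa_i\setminus\ff)=o(M).
\end{equation}
We shorten ``$i$-regular'' to ``regular''. If $i=k$, all conditions below that involve $f_{i+1}$ are to be omitted.

\subsection{Good vertices}
\begin{claim}\label{clcore}
For every fixed $\gamma\in(0,\frac14]$ and all large $s$, there is $F\in\ff$ with $f_1>N-\gamma S$ and $f_{i+1}>n-\gamma m$.
\end{claim}
\begin{proof}
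A random $(d+i)$-subset of $[N]$ contains a uniformly random $i$-subset of $[N]$. So its $i$ largest elements exceed $N-\gamma S$ with probability at least $(\gamma/2k)^i$. A random $(k-i)$-subset of $(N,n]$ lies above $n-\gamma m$ with probability at least $(\gamma/2)^{k-i}$. Hence a fixed positive proportion of the regular sets have tails of the required form. These tails lie in $\aaa_i$, so by \eqref{eqclose} one of them lies in $\ff$.
\end{proof}

Fix a constant $\eta\in(0,\frac14]$ that is sufficiently small in terms of $k$. Call a vertex $v$ \emph{good} if there is $F\in\ff$ with
\[
f_1\ge\eta S,\qquad f_i\ge v,\qquad f_{i+1}\ge N+\eta m.
\]
The good vertices form an initial segment of $[n]$. By Proposition~\ref{clcore}, its length is at least $N-o(S)$.

\begin{claim}\label{clcomplete}
Let $h=o(S)$ be a nonnegative integer such that $N+1-h$ is good. Then, for large $s$, the family $\ff\setminus\aaa_i$ has no matching of size $h$. In particular, taking $h=0$, the vertex $N+1$ is not good.
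\end{claim}
\begin{proof}
Suppose that there is such a matching, and let $U$ be its union. We find $S-h$ further members of $\ff$ that are disjoint from $U$ and from each other. This contradicts $\nu(\ff)\le s$.

Each member of the matching has at most $i-1$ elements in $[N]$. So $[N+1-h]\setminus U$ has at least $iS-h-(i-1)h=i(S-h)$ elements. Let $Z$ consist of the $i(S-h)$ smallest of them. Put $\gamma=\min\{\eta,c\}/4k$. At most $\gamma S+2$ vertices of $Z$ exceed $N-\gamma S$, and all of them are good.

Extend each of these vertices to a $k$-set by adding $i-1$ vertices of $Z$ that are at most $\eta S$ and $k-i$ vertices of $(N+1,N+\eta m]\setminus U$. This can be done disjointly, because $k\gamma\le\eta/4$ and $|U|=o(S)$. The resulting sets lie in $\ff$ by shiftedness and the definition of a good vertex.

Split the rest of $Z$ into $i$-sets. Add to each of them $k-i$ unused vertices of $(N+1,n-\gamma m]\setminus U$. If $i<k$, this interval contains at least $(k-i+c/2)S$ vertices, and the two steps together need at most $(k-i)S$ of them. So there is enough room. The new sets lie in $\ff$ by Proposition~\ref{clcore} and shiftedness. In total we have constructed $|Z|/i=S-h$ sets.
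\end{proof}

Let $N-D$ be the largest good vertex. Then $0\le D=o(S)$, and Proposition~\ref{clcomplete} with $h=D+1$ gives
\begin{equation}\label{eqnu}
\nu(\ff\setminus\aaa_i)\le D.
\end{equation}
If $D=0$, then $\ff\subset\aaa_i$, and so $\kk=\kk_i$ by \eqref{eqlarge}. This contradicts the choice of $\kk$. Hence $D\ge1$.

\subsection{Comparing the weights}
Put $\theta=D(d+i)/N$. We show that both weights on the right-hand side of \eqref{eqbalance} are controlled by $\theta M$.

\begin{claim}\label{clloss}
We have $\theta=o(1)$ and $W(\aaa_i\setminus\ff)\ge\frac12\,6^{-k}\theta M$.
\end{claim}
\begin{proof}
Let $F$ be the tail of a random regular set. With probability at least $1-(1-D/N)^{d+i}\ge1-e^{-\theta}$, we have $f_i>N-D$. Condition on such a value of $f_i$. The smaller elements form a random subset of $[f_i-1]$, and $f_i-1\ge S/2$. Since $\eta\le\frac14$, we have $f_1\ge\eta S$ with probability at least $3^{-k}$. Independently, $f_{i+1}\ge N+\eta m$ with probability at least $2^{-k}$.

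If all this happens, then $F\in\aaa_i\setminus\ff$, because $f_i$ is not good. Hence
\[
W(\aaa_i\setminus\ff)\ge6^{-k}(1-e^{-\theta})M.
\]
Together with \eqref{eqclose}, this gives both assertions.
\end{proof}

As $D\ge1$, it follows that $d=o(S)$.

\begin{claim}\label{clgain}
We have $W(\ff\setminus\aaa_i)\le\big(O(\eta)+o(1)\big)\theta M$.
\end{claim}
\begin{proof}
Let $F\in\ff\setminus\aaa_i$, so that $f_i>N$. Suppose that $f_1>2kD$ and $f_i>N+2kD$. By shiftedness, every set with $i-1$ elements in $[2kD]$ and $k-i+1$ elements in $(N,N+2kD]$ then lies in $\ff\setminus\aaa_i$. There are $2D\ge D+1$ pairwise disjoint sets of this kind, contradicting \eqref{eqnu}. Since moreover $f_i$ is not good, one of the following holds:
\begin{itemize}
\item[(a)] $f_1\le2kD$;
\item[(b)] $i\ge2$, $N<f_i\le N+2kD$ and $f_1<\eta S$;
\item[(c)] $i<k$, $N<f_i\le N+2kD$ and $f_{i+1}<N+\eta m$.
\end{itemize}
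We count the $t$-sets with a tail of each type. For the first two types we use
\[
\binom s{d+1}\binom{n-s}{k-1}=M_1\le\kappa=O(M),\qquad n-s\ge n/2.
\]

For type (a), the number of sets is at most
\[
\binom{2kD}{d+1}\binom n{k-1}\le\Big(\frac{2kD}s\Big)^{d+1}O(M)=o(\theta M),
\]
since $d\ge1$, $D=o(s)$ and $D/s=O(\theta)$.

For type (b), it is at most
\[
\binom{\lfloor\eta S\rfloor}{d+1}\cdot2kD\cdot\binom n{k-2}=O\Big(\frac{\eta D}n\,M\Big)=O(\eta\theta M).
\]

For type (c), it is at most
\[
\binom{N+2kD}{d+i-1}\cdot2kD\cdot\eta m\binom m{k-i-1}.
\]
Since $\theta=o(1)$ and $d=o(N)$, we have
\[
\binom{N+2kD}{d+i-1}=(1+o(1))\binom N{d+i-1}=(1+o(1))\frac{d+i}N\binom N{d+i}.
\]
Also, $m\binom m{k-i-1}=O\big(\binom m{k-i}\big)$. So the count for type (c) is $O(\eta\theta M)$ as well.
\end{proof}

The constant in Proposition~\ref{clgain} depends only on $k$. By the choice of $\eta$, for large $s$ we get $W(\ff\setminus\aaa_i)<W(\aaa_i\setminus\ff)$. By \eqref{eqbalance}, this contradicts \eqref{eqlarge}. Proposition~\ref{clshifted} is proved.

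\subsection{Concluding the proof of Theorem~\ref{thmain}}
The inequality in Theorem~\ref{thmain} follows from Proposition~\ref{clshifted} by shifting. For the case of equality we undo the shifts, adapting the argument of \cite[Lemma~3]{I}.

\begin{claim}\label{clunshift}
Let $s\ge2$ and $\kappa_i>0$. If a shift of an admissible family $\kk$ is isomorphic to $\kk_i$, then so is $\kk$.
\end{claim}
\begin{proof}
Let the $(a\leftarrow b)$-shift of $\kk$ be $\kk(Z)=\{T\in\binom{[n]}t:|T\setminus Z|\le k-i\}$, where $|Z|=N_i\ge d+i$. Let $\mathcal B$ be the family of $(t-1)$-sets $B\subset[n]\setminus\{a,b\}$ such that exactly one of $B\cup\{a\}$ and $B\cup\{b\}$ lies in $\kk(Z)$. For each $B\in\mathcal B$, exactly one of these two sets lies in $\kk$. On all other sets, $\kk$ agrees with $\kk(Z)$.

If $\mathcal B$ is empty, we are done. Otherwise $a\in Z$ and $b\notin Z$, and $\mathcal B$ consists of the subsets of $[n]\setminus\{a,b\}$ with $d+i-1$ elements in $Z$ and $k-i$ elements outside $Z$. If $\kk$ makes the same choice between $a$ and $b$ for all $B\in\mathcal B$, then $\kk$ is $\kk(Z)$ or $\kk(Z\setminus\{a\}\cup\{b\})$. Suppose that both choices occur.

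Call a subset of $[n]\setminus\{a,b\}$ a \emph{stem} if it has $i-1$ elements in $Z$ and $k-i$ elements outside $Z$. Every stem lies in a member of $\mathcal B$, and every member of $\mathcal B$ contains a stem. So each stem can be extended by $a$ or by $b$ to a member of $\partial\kk$, and both extensions occur. Since $S\ge3$, any two stems are disjoint from some third stem. It follows that there are disjoint stems $E,E'$ with $E\cup\{a\},\,E'\cup\{b\}\in\partial\kk$.

These two sets leave $i(S-2)$ vertices of $Z$ and at least $(k-i)(S-2)$ other vertices uncovered. Form $S-2$ disjoint $k$-sets from them, each with $i$ elements in $Z$. Since $d\ge1$, each of these sets lies in a member of $\mathcal B$, and hence belongs to $\partial\kk$. Thus $\nu(\partial\kk)\ge S$, a contradiction.
\end{proof}

Finally, let $\nu(\ff)\le s$ and $K_t(\ff)=\kappa$. By Propositions~\ref{clshifted} and~\ref{clunshift}, after relabelling the vertices, the $t$-cliques of $\ff$ form some $\kk_i$. Every member of $\aaa_i$ extends to a member of $\kk_i$: add $d$ vertices, taking them from $[N_i]$ for as long as possible. Hence $\aaa_i\subset\ff$.

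A $k$-set outside $\aaa_i$ misses at least $is$ vertices of $[N_i]$ and at least $ks$ vertices of $[n]$. So it is disjoint from some $s$ pairwise disjoint members of $\aaa_i$, and cannot belong to $\ff$. Therefore $\ff=\aaa_i$, and Theorem~\ref{thmain} is proved.\qed

\end{document}
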